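\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\TeV}{\,\text{TeV}}
\newcommand{\df}{\text{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mDM}{m_\text{DM}}
\newcommand{\kth}{\kappa_\text{th}}
\newcommand{\SM}{\text{SM}}

\begin{document}

\title{\bf\large Upper bounds on mass of Higgs portal dark matter\\
with any number of singlets\\ from Higgs inflation and flat potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Higgs inflation above a cutoff $\Lambda=10^{17}\GeV$ is known to bound the mass of Higgs portal scalar dark matter by about 1\,TeV when there is one singlet. Direct searches now exclude that model in this range, except on the Higgs resonance, while models with several singlets survive. We derive a stronger bound that holds for any number of $Z_2$-odd real singlets with arbitrary masses and quartic couplings. The main step is an inequality for the one-loop renormalization group flow that is independent of the number of singlets. Together with the thermal abundance and the LZ limit, it gives $\mDM<640$ (850)\,GeV for a top mass $M_t=172.6$ (174)\,GeV. If the portal matrix is non-negative, the bound becomes 510 (660)\,GeV. If the Higgs potential is flat at $\Lambda$ and the singlet self couplings there are below unity, we obtain $\mDM<320\GeV$ and $171.0\GeV\leq M_t\leq171.7\GeV$.
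\end{abstract}

\section{Introduction and summary}

The measured Higgs and top masses place the Standard Model (SM) near the border of vacuum stability. The Higgs quartic coupling $\lambda$ and its beta function $\beta_\lambda$ are both small around the string scale~\cite{Degrassi,Buttazzo}. This allows the Higgs field to drive inflation above a cutoff $\Lambda\sim10^{17}\GeV$~\cite{HKO13}. It is also what the multiple point principle (MPP)~\cite{FN} and critical Higgs inflation~\cite{critical} require. Scalars coupled to the Higgs raise $\lambda$ at high scales, so these scenarios restrict the dark sector.

Hamada, Kawai and Oda~\cite{HKO} applied this idea to dark matter (DM) made of one real singlet~\cite{singlet}. They found $\mDM<1000\GeV$ from Higgs inflation, and $400\GeV<\mDM<470\GeV$ if $\lambda=\beta_\lambda=0$ at $\Lambda$. A later analysis with the Planck limit on tensor modes gave $\mDM\lesssim1.1\TeV$~\cite{HKNO}. See Refs.~\cite{related} for related boundary conditions.

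The LZ experiment~\cite{LZ} has since excluded the one-singlet model up to about 20\,TeV, apart from a narrow window near $m_h/2$~\cite{EH}. The simplest remedy is to add further singlets that are odd under the same $Z_2$. Coannihilation then separates the abundance from the nucleon cross section, and masses up to the TeV scale are allowed again~\cite{two,GMST}.

The earlier bounds do not apply to these models. With $N$ singlets the portal coupling is a matrix, and there are $O(N^4)$ self couplings. These can rotate or damp the portal matrix as it runs, so a large portal coupling at low energy need not stay large. Renormalization group (RG) studies have treated sectors with $O(N)$ or other large symmetries~\cite{ON} and particular multi-scalar models~\cite{KKR,HKKOY}. We know of no mass bound for a general singlet sector.

In this paper we obtain such a bound in two steps.
\begin{itemize}
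\item Direct detection forces the DM to annihilate through partners. The effective annihilation coupling is then at most about half of the size of the portal matrix, as made precise in Eq.~\eqref{half}.
\item The self couplings cannot hide a large portal eigenvalue from the running of $\lambda$. The components that damp the portal also drive the growth of the self couplings, and the two effects combine into a square. This gives the inequality~\eqref{main}, in which $N$ does not appear.
\end{itemize}
For every $N$ we find
\begin{align}
\mDM&<640\ (850)\GeV &&\text{for any portal matrix},\label{res1}\\
\mDM&<510\ (660)\GeV &&\text{for a non-negative portal matrix},\label{res2}
\end{align}
at a top pole mass $M_t=172.6$ (174)\,GeV. The second case is the direct generalization of the positive portal coupling assumed in Ref.~\cite{HKO}. For a flat potential we find $\mDM<320\GeV$, which lies below the whole window of Ref.~\cite{HKO}.

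The positivity of the one-loop scalar beta function is well known; see e.g.\ Ref.~\cite{RS}. Completing a square along a trial path is the standard treatment of Riccati equations in control theory~\cite{AM}. The inequalities \eqref{half} and \eqref{main} and the resulting mass bounds are, to our knowledge, new. All numbers below are evaluated by hand from published inputs.

Section~\ref{model} describes the model, its abundance and its running. Section~\ref{constraint} derives the RG inequality and the mass bounds. Section~\ref{conclusions} concludes, and two appendices contain the remaining details.

\section{$Z_2$ scalar model with $N$ singlets}\label{model}

We extend the SM by real gauge singlets $S_1,\dots,S_N$, all odd under one $Z_2$, with the most general renormalizable Lagrangian
\begin{align}
\mathcal L=\mathcal L_\SM+\frac12(\partial_\mu S_i)^2-\frac12M^2_{ij}S_iS_j
-\frac{\rho_{ijkl}}{4!}S_iS_jS_kS_l-\frac{K_{ij}}2S_iS_jH^\dagger H .
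\end{align}
The $Z_2$ is unbroken. We use the basis in which $M^2+Kv^2/2$ is diagonal, with masses $\mDM=m_1\leq m_2\leq\cdots$. We assume that $S_1$ makes up the DM and that it freezes out in the standard way, in chemical equilibrium with its partners. We may take $\mDM>M_t$, since otherwise all our mass bounds hold trivially.

For symmetric matrices we write
\begin{align}
X\cdot Y=\tr XY,\quad |X|^2=X\cdot X,\quad \rho[X]_{ij}=\rho_{ijkl}X_{kl},\quad \rho(X,Y)=X\cdot\rho[Y],
\end{align}
and $X\succeq0$ means that $X$ has no negative eigenvalue.

Low energy couplings are defined at $\mu_0=1\TeV$. Singlets lighter than $2\mDM$ are counted as present at $\mu_0$. Heavier ones are Boltzmann suppressed by more than $10^8$ at freeze-out, and enter the running at their masses. The eigenvalues of $K(\mu_0)$ are denoted by $k_1,k_2,\dots$, with $|k_1|\geq|k_2|\geq\cdots$.

We begin with the abundance. For one singlet, the observed value requires the portal coupling~\cite{Cline}
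\begin{align}\label{thermal}
\kth=10^{-3.63}\left(\frac{\mDM}{\text{GeV}}\right)^{1.04}.
\end{align}
For $N$ singlets, the total density $n$ obeys~\cite{coann}
\begin{align}
\frac{\df n}{\df\tau}+3\mathcal Hn=-\sum_{i,j}w_iw_j\langle\sigma v\rangle_{ij}\,(n^2-n_\text{eq}^2),
\qquad w_i=\frac{n_{i,\text{eq}}}{n_\text{eq}},
\end{align}
where $\tau$ is the cosmic time and $\mathcal H$ the Hubble rate. The weights satisfy $w_1\geq w_2\geq\cdots$ and $\sum_iw_i=1$. Two-body scattering through $\rho$ does not change $n$.

At leading order in $v^2/\mDM^2$, annihilation into the four components of $H$ gives $(\sigma v)_{ij}=K_{ij}^2/(16\pi E_iE_j)$.\footnote{The corrections proportional to $K_{ij}^2$ are common to all pairs and are included in Eq.~\eqref{thermal}. The remaining one, singlet exchange in $S_iS_j\to hh$, has relative size $|K|v^2/2\mDM^2$. This is below 6\% at the masses we obtain.}
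The thermal average of $1/E_i$ decreases with $m_i$. The effective cross section is therefore at most that of one singlet of mass $m_1$ and squared coupling
\begin{align}
\Sigma=\sum_{i,j}w_iw_jK_{ij}^2 .
\end{align}
Suppose that $\Sigma<\kth^2$ at all temperatures, and compare $n$ with the one-singlet solution for $\kth$. Wherever the two meet, $n$ falls more slowly, because its cross section is smaller and its $n_\text{eq}$ is larger. The DM is then overproduced. Hence $\Sigma\geq\kth^2$ for some set of weights.

Elastic scattering on nucleons involves only $K_{11}$. The cross section is about $8\times10^{-46}\,\text{cm}^2\times(K_{11}/\kth)^2$~\cite{Cline,HKO}, and the LZ limit in our mass range is about $3\times10^{-47}\,\text{cm}^2\times(\mDM/\text{TeV})$~\cite{LZ,EH}. Rounding up, we impose
\begin{align}\label{LZbound}
|K_{11}|\leq\epsilon\,\kth,\qquad \epsilon^2=0.05\,\frac{\mDM}{\text{TeV}} .
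\end{align}

We now bound $\Sigma$ for arbitrary weights. From $w_iw_j\leq(w_i^2+w_j^2)/2$ we get
\begin{align}\label{Sigma0}
\Sigma\leq\sum_iw_i^2(K^2)_{ii}\leq k_1^2 .
\end{align}
A small $K_{11}$ improves this as follows.
\begin{itemize}
\item Let $K\succeq0$. Then $(K^2)_{11}\leq k_1K_{11}$ and $(K^2)_{jj}\leq k_1^2$, so
\begin{align}
\Sigma\leq w_1^2k_1K_{11}+k_1^2(1-w_1)\min(w_1,1-w_1).
\end{align}
The right side increases for $w_1\leq1/2$ and is convex for $w_1\geq1/2$. Its maximum is at $w_1=1/2$ or $1$, which gives
\begin{align}\label{Sigma1}
\Sigma\leq\max\left\{\tfrac14k_1(k_1+K_{11}),\ k_1K_{11}\right\}.
\end{align}
\item Let $K$ be arbitrary, and let $p$ be the unit eigenvector for $k_1$. Then $(K^2)_{ii}\leq k_2^2+(k_1^2-k_2^2)p_i^2$. For $w_1\leq1/2$, Eq.~\eqref{Sigma0} gives
\begin{align}
\Sigma\leq k_2^2w_1+(k_1^2-k_2^2)w_1^2\leq\tfrac14(k_1^2+k_2^2).
\end{align}
For $1/2<w_1<1$, replace the weights by $\tilde w_1=1/2$ and $\tilde w_j=w_j/[2(1-w_1)]$. Since $4w_1(1-w_1)\leq1$, no product $w_iw_j$ decreases except $w_1^2$, which loses at most $3/4$. Therefore, including the trivial case $w_1=1$,
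\begin{align}\label{Sigma2}
\Sigma\leq\tfrac14(k_1^2+k_2^2)+\tfrac34K_{11}^2 .
\end{align}
\end{itemize}
Inserting $\Sigma\geq\kth^2$ and Eq.~\eqref{LZbound}, we obtain for $\epsilon\leq1/2$
\begin{align}\label{half}
\kth\leq\frac{\epsilon+\sqrt{16+\epsilon^2}}8\,k_1\quad(K\succeq0),
\qquad
\kth\leq\frac12\sqrt{\frac{k_1^2+k_2^2}{1-3\epsilon^2/4}}\quad(\text{any }K).
\end{align}
Only two eigenvalues matter, however large $N$ is.

We turn to the running. Let $t=\ln(\mu/\mu_0)/16\pi^2$, so that $\Lambda=10^{17}\GeV$ lies at $t=L=0.204$. With a dot for $\df/\df t$, the one-loop equations are
\begin{align}
\dot\lambda&=24\lambda^2+2\Gamma\lambda-b+\tfrac12|K|^2,\label{RGl}\\
\dot K&=(\Gamma+12\lambda)K+4K^2+\rho[K],\label{RGK}\\
\dot\rho_{ijkl}&=\rho_{ijmn}\rho_{mnkl}+4K_{ij}K_{kl}+(j\leftrightarrow k)+(j\leftrightarrow l),\label{RGr}
\end{align}
where
\begin{align}
\Gamma=6y_t^2-\tfrac32g_Y^2-\tfrac92g_2^2,\qquad
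b=6y_t^4-\tfrac38\left(g_Y^4+2g_Y^2g_2^2+3g_2^4\right);
\end{align}
see Appendix~\ref{RGE}. The gauge and Yukawa couplings run as in the SM. We keep the known higher loops in the pure SM coupling $\lambda_\SM(\Lambda)$, and neglect finite thresholds and two-loop singlet terms.

For a unit vector $p$, define $u=\rho_{ijkl}p_ip_jp_kp_l$. We impose two conditions.
\begin{itemize}
\item Stability: the quartic potential is non-negative up to $\Lambda$. In the plane of $H$ and $p$ this means
\begin{align}\label{stab}
\lambda\geq0,\qquad u\geq0,\qquad u\geq\frac{3(p^TKp)^2}{2\lambda}\quad\text{if }p^TKp<0 .
\end{align}
\item Perturbativity: Eqs.~\eqref{RGl}--\eqref{RGr} apply, with no Landau pole, up to $\Lambda$. Since $\dot u\geq3u^2$, this implies
\begin{align}\label{landau}
u(0)\leq\frac1{3L}.
\end{align}
\end{itemize}

\section{Higgs inflation constraint}\label{constraint}

\subsection{Constraint from flat potential Higgs inflation}

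We adopt the framework of Refs.~\cite{HKO13,HKO}. The potential $V=\lambda(h)h^4/4$ must increase up to $\Lambda$, and its height must satisfy $V(\Lambda)<1.9\times10^{65}\GeV^4\times(r/0.16)$, where $r$ is the tensor-to-scalar ratio. With $r<0.036$~\cite{BK}, this gives $\lambda(\Lambda)<0.0017$.

Let $\delta=\lambda-\lambda_\SM$. Using the SM value in Appendix~\ref{SMrun}, we have
\begin{align}\label{deltamax}
\delta(L)<0.0123+0.0067\left(\frac{M_t}{\text{GeV}}-172.6\right).
\end{align}
The average of the direct top mass measurements is $172.57\pm0.29\GeV$, and the pole mass from cross sections is $172.4\pm0.7\GeV$~\cite{PDG}. We consider $M_t\leq174\GeV$, which is also the upper end of the range found in Ref.~\cite{HKO}. Since $\delta\geq0$, lighter top masses are covered by the bounds for heavier ones, and the inflation condition itself cannot be met much below $171\GeV$.

We first convert Eq.~\eqref{deltamax} into a bound on an integral of $|K|^2$. Define
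\begin{align}
Z(t)=\exp\int_0^t(\Gamma+12\lambda)\,\df t',\qquad \hat K=\frac KZ,\qquad
I=\frac12\int_0^L|\hat K|^2\,\df t,
\end{align}
and let $Z_\SM$ be $Z$ with $\lambda$ replaced by $\lambda_\SM$. Equation~\eqref{RGl} gives
\begin{align}\label{deltaeq}
\frac{\df}{\df t}\frac\delta{Z^2}=24\lambda_\SM\frac\delta{Z^2}+\frac12|\hat K|^2 .
\end{align}
The source is positive, so $\delta\geq0$. On integrating, $|\hat K(t)|^2/2$ contributes to $\delta(L)$ with the weight
\begin{align}
Z(L)^2\,e^{24\int_t^L\lambda_\SM}=Z_\SM(L)^2\,e^{24\int_0^t\delta+24\int_t^L\lambda}\geq Z_\SM(L)^2 .
\end{align}
Appendix~\ref{SMrun} gives $Z_\SM(L)^2>1.14$, $1\leq Z\leq1.2$ and $\lambda(0)<0.125$. Hence
\begin{align}\label{Imax}
I\leq\frac{\delta(L)}{1.14}.
\end{align}

It remains to bound $I$ from below in terms of $K(\mu_0)$ alone. Take $\nu$ orthonormal eigenvectors $p_\alpha$ of $K(\mu_0)$, with eigenvalues $k_\alpha$; we will need $\nu=1$ and $2$. Choose real numbers $\eta_\alpha$ such that $x_\alpha(t)=\eta_\alpha(1-t/L)$ satisfies $1+12Zx_\alpha>0$. We claim that
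\begin{align}\label{main}
\boxed{\;I\geq\sum_{\alpha=1}^\nu\left[\eta_\alpha k_\alpha+\frac\nu2\eta_\alpha^2u_\alpha(0)
-\frac{\eta_\alpha^2}{L}\left(\frac\nu6+\frac1{3L}\int_0^L\frac{\df t}{1+12Zx_\alpha+18\nu Z^2x_\alpha^2}\right)\right].}
\end{align}

To show this, hold one $p=p_\alpha$ fixed and set $a=p^T\hat Kp$ and $P=\rho[pp^T]$, so that $u=P\cdot pp^T$. Equations~\eqref{RGK} and \eqref{RGr} give
\begin{align}
\dot a=4Z|\hat Kp|^2+P\cdot\hat K,\qquad \dot u=3|P|^2+12Z^2a^2 .
\end{align}
The only term that can reduce $a$ is $P\cdot\hat K$, and the same matrix $P$ appears squared in $\dot u$. We therefore consider
\begin{align}
G=xa+\frac\nu2x^2u .
\end{align}
With $c=\eta/L=-\dot x$, its derivative is
\begin{align}
\dot G=-ca+4Zx|\hat Kp|^2+6\nu Z^2x^2a^2+xP\cdot(\hat K-\nu c\,pp^T)+\frac{3\nu}2x^2|P|^2 .
\end{align}
Completing the square in $xP$, the last two terms are at least
\begin{align}
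-\frac1{6\nu}|\hat K-\nu c\,pp^T|^2=-\frac{|\hat K|^2}{6\nu}+\frac{ca}3-\frac{\nu c^2}6 .
\end{align}
This removes all the self couplings. Now sum over $\alpha$ and add $|\hat K|^2/2$. Using $|\hat K|^2\geq\sum_\alpha|\hat Kp_\alpha|^2$ and $|\hat Kp_\alpha|^2\geq a_\alpha^2$, we get
\begin{align}
\frac12|\hat K|^2+\sum_\alpha\dot G_\alpha
&\geq\sum_\alpha\left[\frac{1+12Zx_\alpha}3|\hat Kp_\alpha|^2+6\nu Z^2x_\alpha^2a_\alpha^2-\frac23c_\alpha a_\alpha-\frac\nu6c_\alpha^2\right]\nonumber\\
&\geq\sum_\alpha\left[\frac{1+12Zx_\alpha+18\nu Z^2x_\alpha^2}3\,a_\alpha^2-\frac23c_\alpha a_\alpha-\frac\nu6c_\alpha^2\right]\nonumber\\
&\geq-\sum_\alpha c_\alpha^2\left[\frac\nu6+\frac1{3(1+12Zx_\alpha+18\nu Z^2x_\alpha^2)}\right].
\end{align}
Integrating from $0$ to $L$ with $G_\alpha(L)=0$ gives Eq.~\eqref{main}.

The argument is unchanged if new singlets enter along the way, because $a$ and $u$ are continuous at their thresholds. Note also that $x$ vanishes at $\Lambda$, so the bound is insensitive to large self couplings close to the cutoff.

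We draw two consequences.
\begin{itemize}
\item Take $\nu=1$ and $\eta>0$. Dropping $u(0)\geq0$ and the $x^2$ term, and using $Z\geq1$, we find that every eigenvalue obeys
\begin{align}\label{kone}
k\leq\frac I\eta+\frac1L\left[\frac\eta6+\frac{\ln(1+12\eta)}{36}\right].
\end{align}
For small $k$, the choice $\eta=Lk$ gives $I\geq Lk^2/2$ at leading order, which is the value for a single singlet. Thus the other fields cannot weaken the one-singlet bound at this order.

\item Take $\nu=2$ and $\eta_\alpha=0.15\,k_\alpha$. The denominator in Eq.~\eqref{main} is then $(1+6Zx_\alpha)^2$. A positive eigenvalue $k$ contributes at least
\begin{align}
\left(0.15-\frac{2\times0.15^2}{3L}\right)k^2>0.0764\,k^2 .
\end{align}
For a negative eigenvalue, Eq.~\eqref{stab} gives $u(0)\geq12k^2$. Equation~\eqref{landau} then gives $|k|<0.37$, which ensures $1+12Zx>0$. With $Z\leq1.2$, the contribution is at least $k^2$ times
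\begin{align}
&0.15+0.27k^2-\frac{0.15^2}{3L}\left(1+\frac1{1-1.08|k|}\right)\nonumber\\
&\qquad\geq0.0764-0.040|k|+0.198k^2>0.074 .
\end{align}
Here we used $(1-1.08|k|)^{-1}\leq1+1.08|k|+1.95k^2$ for $|k|<0.37$. For all signs, therefore,
\begin{align}\label{ktwo}
k_1^2+k_2^2\leq\frac I{0.074}.
\end{align}
\end{itemize}

\subsection{Dark matter mass prediction}

Equations~\eqref{deltamax} and \eqref{Imax} bound $I$. Equations~\eqref{kone} and \eqref{ktwo} then bound the portal eigenvalues, and Eqs.~\eqref{half} and \eqref{thermal} turn these into bounds on the mass. Table~\ref{tab} lists each step and establishes Eqs.~\eqref{res1} and \eqref{res2}.\footnote{No new solutions appear at larger masses, where $\mu_0$ should be raised. For $\mu_0\leq10^6\GeV$, which covers the unitarity limit on thermal relics~\cite{GK}, Table~\ref{tabSM} gives $L>0.16$ and $Z_\SM(L)^2>0.9$. Equation~\eqref{main} with $\nu=1$ and $\eta=\pm0.04$ then gives $|k_1|<0.85$, so $\mDM<3\TeV$ by Eq.~\eqref{Sigma0}. Raising $\mu_0$ to 3\,TeV changes the eigenvalue bounds by less than 5\%, and Eq.~\eqref{half} excludes the remaining interval.}

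\begin{table}[t]
\centering
\begin{tabular}{cc|ccc|cc}
\hline
&&\multicolumn{3}{c|}{$K\succeq0$}&\multicolumn{2}{c}{any $K$}\\
$M_t$ [GeV]&$\delta(L)$&$\eta$&$k_1$&$\mDM$ [GeV]&$\sqrt{k_1^2+k_2^2}$&$\mDM$ [GeV]\\
\hline
172.6&0.0123&0.08&0.292&510&0.382&640\\
173.3&0.0170&0.10&0.339&590&0.449&750\\
174.0&0.0217&0.11&0.378&660&0.508&850\\
\hline
\end{tabular}
\caption{Upper bounds for any $N$, with $m_h=125.20\GeV$ and $\alpha_s=0.1180$. The column $\eta$ is the value used in Eq.~\eqref{kone}. Lowering $\alpha_s$ by its error $0.0009$ is equivalent to raising $M_t$ by $0.35\GeV$.}\label{tab}
\end{table}

The gain over Ref.~\cite{HKO} comes from Eq.~\eqref{half}, not from the newer limit on $r$. With the inputs used there ($r=0.16$, $m_h=126\GeV$, $\alpha_s=0.1184$), the masses in the last row become about 690 and 890\,GeV.

Next we impose the flatness condition $\lambda(\Lambda)=\beta_\lambda(\Lambda)=0$, as in the MPP and critical Higgs inflation. Equations~\eqref{RGl} and \eqref{stab} then give
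\begin{align}\label{flat}
|K(\Lambda)|^2=2b(\Lambda),\qquad K(\Lambda)\succeq0,\qquad \delta(L)=-\lambda_\SM(\Lambda).
\end{align}
Here we also need the self couplings to be bounded at the cutoff. We require
\begin{align}\label{pert}
\rho(X,X)\leq|X|^2\quad\text{at }\Lambda\text{, for all }X\succeq0 .
\end{align}
For $N=1$ this is the condition $\rho\leq1$ of Ref.~\cite{HKO}. In Appendix~\ref{RGE} we show that the portal matrix then hardly grows toward low energies:
\begin{align}\label{back}
|\hat K(t)|^2\leq1.1\,|\hat K(L)|^2\qquad(M_t\leq\mu\leq\Lambda).
\end{align}
We insert this into Eq.~\eqref{deltaeq} and integrate from $\mu=M_t$, where no singlet has yet contributed. Eliminating $M_t$ between $b(\Lambda)$ and $\lambda_\SM(\Lambda)$ gives a second relation. By Appendix~\ref{SMrun}, the two are
\begin{align}\label{loop}
\delta(L)\leq1.1\times0.227\,b(\Lambda),\qquad b(\Lambda)\leq0.012+1.26\,\delta(L).
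\end{align}
They imply $b(\Lambda)<0.0176$ and $0\leq\delta(L)<0.0044$. Since $Z(L)>1.07$, Eqs.~\eqref{flat} and \eqref{back} give
\begin{align}
k_1^2+k_2^2\leq|K(\mu_0)|^2<0.185^2 .
\end{align}
From Eq.~\eqref{half} we conclude that, for any $N$ and any signs of the couplings,
\begin{align}\label{res3}
\mDM<320\GeV,\qquad171.0\GeV\leq M_t\leq171.7\GeV .
\end{align}
The error on $\alpha_s$ shifts these by about 6\% and $0.35\GeV$, respectively. Like the window of Ref.~\cite{HKO}, this result is specific to flatness of the running coupling at $10^{17}\GeV$.

Finally, we estimate how close a concrete model comes to the bounds. Take $N=2$ and
\begin{align}
K_{ij}=\kappa\,p_ip_j,\qquad\rho_{ijkl}=\rho\,p_ip_jp_kp_l,\qquad p=(\sin\vartheta,\cos\vartheta).
\end{align}
The field orthogonal to $p$ has no quartic coupling, so the running is exactly that of one singlet. For $\vartheta=0.1$ we have $K_{11}=0.01\kappa$, far below the LZ limit. For a small mass splitting, $\Sigma\to\kappa^2/4$ and hence $\kth\simeq\kappa/2$.
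\begin{itemize}
\item Neglecting the induced $\rho$ and taking $Z\simeq1.1$, we have $I\simeq\frac12L\kappa^2/(1-4ZL\kappa)$. At $M_t=172.6\GeV$, Eq.~\eqref{Imax} allows $\kappa\simeq0.28$, or $\mDM\simeq470\GeV$, against our bound of 510\,GeV. With $b$ from Table~\ref{tabSM}, $\lambda$ dips only about $0.001$ below $\lambda(\Lambda)$ and stays positive.
\item The flat solutions of Ref.~\cite{HKO} have $\kappa=0.12$--$0.14$. They now give $\mDM\simeq210$--$240\GeV$, against our bound of 320\,GeV.
\end{itemize}
A splitting of 1\,GeV lowers these masses by 10--20\%. Conversion on $b$ quarks then has a rate of order $K_{12}^2m_b^2T^5/(\mDM^2m_h^4)$, about $10^5$ times the Hubble rate at freeze-out. The width of $S_2\to S_1\mu^+\mu^-$ is about $K_{12}^2m_\mu^2(m_2-m_1)^5/(240\pi^3\mDM^2m_h^4)$, so the partner decays within $0.1$\,s. These estimates are not used in deriving the bounds.

\section{Conclusions}\label{conclusions}

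Adding $Z_2$-odd singlets rescues Higgs portal DM from direct detection, but it does not relax the mass bound from Higgs inflation. For any number of singlets and $M_t\leq174\GeV$, the DM must be lighter than 850\,GeV, or 660\,GeV if the portal matrix is non-negative. At $M_t=172.6\GeV$ these become 640 and 510\,GeV. A flat potential at $10^{17}\GeV$ requires $\mDM<320\GeV$ and $M_t\leq171.7\GeV$. The whole class of models can thus be tested by measuring the DM and top masses, even though the nucleon cross section is no longer predicted.

The inequalities are exact for the one-loop flow and the leading-order cross sections. We estimate that the neglected terms change the masses by about 5\%. The top mass is an input in Eqs.~\eqref{res1} and \eqref{res2}, and only the non-negative case is shown to be close to optimal.

Two extensions lie outside our result. If the DM can annihilate into $Z_2$-even singlets, it can be heavier, as in Ref.~\cite{HKKOY}. Right-handed neutrinos above about $10^{13}\GeV$ lower $\lambda$~\cite{HKNO}; Eq.~\eqref{main} then still holds, but Eq.~\eqref{deltamax} must be recomputed.

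\appendix
\section{Renormalization group equations}\label{RGE}

The scalar loops give $\dot V=\frac12\tr(V'')^2$ for the quartic potential~\cite{MV,RS}. Write $2H^\dagger H=\varphi_a\varphi_a=\varphi^2$ with $a=1,\dots,4$. The blocks of $V''$ are
\begin{align}
V_{ab}&=\left(\lambda\varphi^2+\tfrac12S^TKS\right)\delta_{ab}+2\lambda\varphi_a\varphi_b,\qquad V_{ai}=\varphi_a(KS)_i,\nonumber\\
V_{ij}&=\tfrac12\varphi^2K_{ij}+\tfrac12\rho_{ijkl}S_kS_l .
\end{align}
Matching the coefficients of $\varphi^4$, $\varphi^2S^2$ and $S^4$, and adding the gauge and top terms, gives Eqs.~\eqref{RGl}--\eqref{RGr}. For an $O(N)$ symmetric sector they reduce to the one-loop equations of Ref.~\cite{HKO}.

We now prove Eq.~\eqref{back}. For a fixed $X\succeq0$, Eq.~\eqref{RGr} gives
\begin{align}
\dot\rho(X,X)=|\rho[X]|^2+2\sum_{m,n}\tr(XR^{mn}XR^{mn})+4(K\cdot X)^2+8\tr(XKXK),
\end{align}
where $R^{mn}_{ij}=\rho_{ijmn}$. Every term is non-negative, because $\tr(XRXR)=|X^{1/2}RX^{1/2}|^2$. Hence $\dot\rho(X,X)\geq\rho(X,X)^2$ when $|X|=1$. Also $\rho(X,X)\geq0$, since $3\rho(X,X)$ is the average of $\rho_{ijkl}S_iS_jS_kS_l\geq0$ over a Gaussian with covariance $X$. With $s=L-t$, Eq.~\eqref{pert} therefore gives
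\begin{align}
0\leq\rho(X,X)\leq\frac{|X|^2}{1+s}.
\end{align}
For unit matrices $X,Y\succeq0$ with $X\cdot Y=0$, it follows that $2\rho(X,Y)\leq\rho(X+Y,X+Y)\leq2/(1+s)$.

Decompose $\hat K=K_+-K_-$ into its positive and negative parts, and let $A_\pm=|K_\pm|$. From $\df\hat K/\df s=-4Z\hat K^2-\rho[\hat K]$ we get
\begin{align}
\frac12\frac{\df A_\pm^2}{\df s}=\mp4Z\tr K_\pm^3-\rho(K_\pm,K_\pm)+\rho(K_+,K_-),
\end{align}
and so
\begin{align}\label{Apm}
\frac{\df A_+}{\df s}\leq\frac{A_-}{1+s},\qquad
\frac{\df A_-}{\df s}\leq\frac{A_+}{1+s}+4.8A_-^2 .
\end{align}
Removing a heavy singlet at its threshold cannot increase $A_\pm$, by eigenvalue interlacing.

At $s=0$, Eq.~\eqref{flat} gives $A_-=0$ and $A_+=A_0$, where $A_0<0.26$ because $b(\Lambda)<0.038$ for $M_t\leq174\GeV$. Let $\ell=\ln(1+s)$, which is below $0.2$ for $s\leq0.22$. The functions
\begin{align}
\bar A_+=(1+0.55\ell^2)A_0\leq1.022A_0,\qquad\bar A_-=1.1\ell A_0\leq0.22A_0
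\end{align}
satisfy the reversed inequalities~\eqref{Apm}. The first holds with equality, and the second follows from $(1.1-1.022)/1.22>4.8\times0.22^2A_0$. The right sides of Eq.~\eqref{Apm} increase with $A_\pm$, so $A_\pm\leq\bar A_\pm$. Thus $|\hat K|^2\leq(1.022^2+0.22^2)A_0^2<1.1A_0^2$.

\section{Standard Model input}\label{SMrun}

The three-loop extrapolation of Ref.~\cite{Buttazzo} gives, at $\mu=1.22\times10^{19}\GeV$, $g_Y=0.4767$, $g_2=0.5055$, $g_3=0.4873$ and
\begin{align}
y_t&=0.3825+0.0051(M_t-173.34)-0.0021\,\frac{\alpha_s-0.1184}{0.0007},\\
\lambda_\SM&=-0.0143-0.0066(M_t-173.34)+0.0018\,\frac{\alpha_s-0.1184}{0.0007}+0.0029(m_h-125.15),
\end{align}
with masses in GeV. We set $m_h=125.20$ and $\alpha_s=0.1180$~\cite{PDG}. Over the short interval $\Delta t=0.0304$ down to $\Lambda$, $y_t$ grows by a factor $1.07$ and $\lambda_\SM$ decreases by $0.0002$--$0.0004$. At $\Lambda$ we obtain $g_Y^{-2}=4.82$, $g_2^{-2}=3.72$, $g_3^{-2}=3.78$ and
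\begin{align}
y_t&=0.4066+0.0053(M_t-172.6),\qquad b=6y_t^4-0.1391,\nonumber\\
\lambda_\SM&=-0.0106-0.0067(M_t-172.6).\label{atL}
\end{align}
This gives Eq.~\eqref{deltamax} and the top mass range in Eq.~\eqref{res3}. As a function of $-\lambda_\SM(\Lambda)$, $b$ is convex, and equals $0.0118$ at $0$ and $0.0372$ at $0.020$. This gives the second inequality in Eq.~\eqref{loop}. The two-loop SM term in $\dot\lambda$ at $\lambda=0$ is below $10^{-3}$ at this scale, and we neglect it.

The factor $Z$ is itself a 10\% correction, so one-loop running suffices for it. With $s=L-t$,
\begin{align}
&g_Y^{-2}=4.82+\tfrac{41}3s,\qquad g_2^{-2}=3.72-\tfrac{19}3s,\qquad g_3^{-2}=3.78-14s,\nonumber\\
&y_t^2=\frac{y_t^2(\Lambda)E(s)}{1+9y_t^2(\Lambda)\int_0^sE},\qquad
E(s)=\exp\int_0^s\left(16g_3^2+\tfrac92g_2^2+\tfrac{17}6g_Y^2\right).
\end{align}
Table~\ref{tabSM} lists these functions, together with $\lambda_\SM$ and $Z_\SM$ from quadrature on the same points.

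\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
\hline
$\log_{10}(\mu/\text{GeV})$&17&13.5&10&6.5&3\\
$s$&0&0.051&0.102&0.153&0.204\\
\hline
$E$&1&1.39&2.08&3.47&7.45\\
$y_t^2$&0.165&0.212&0.282&0.404&0.68\\
$\Gamma$&$-0.53$&$-0.33$&$-0.01$&0.57&2.04\\
$b$&0.025&0.12&0.31&0.78&2.55\\
$\lambda_\SM$&$-0.0106$&$-0.008$&0.003&0.028&0.091\\
$\ln Z_\SM$&0.076&0.104&0.115&0.094&0\\
\hline
\end{tabular}
\caption{One-loop SM running down from $\Lambda$, for $M_t=172.6\GeV$.}\label{tabSM}
\end{table}

Raising $M_t$ by 1\,GeV adds $0.008$ to $\int_0^L\Gamma$ and about $-0.013$ to $12\int_0^L\lambda_\SM$. For $M_t$ between 171 and 174\,GeV we therefore have
\begin{align}
0\leq\ln Z_\SM(t)\leq0.12,\qquad\ln Z_\SM(L)\geq0.068 .
\end{align}
Hence $Z\geq Z_\SM\geq1$ and $Z_\SM(L)^2>1.14$.

Since $\lambda\geq0$, Eq.~\eqref{RGl} gives $\dot\delta\geq(2\Gamma+24\lambda_\SM)\delta$. Thus $\delta(t)\leq\delta(L)Z_\SM(t)^2/Z_\SM(L)^2<0.0245$. It follows that $12\int_0^L\delta<0.06$ and $Z<e^{0.18}<1.2$. With $\lambda_\SM(0)<0.10$, it also follows that $\lambda(0)<0.125$.

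The weight $\exp(24\int_t^L\lambda_\SM)$ is largest for the lightest top. For $M_t=171\GeV$ it takes the values $1.00$, $1.00$, $1.01$, $1.04$ and $1.12$ at the five points. It stays below $1.17$ on the remaining interval $\Delta t=0.011$ down to $\mu=M_t$. Its integral is therefore below $0.227$, the number used in Eq.~\eqref{loop}.

As a check, take one singlet with the inputs of Ref.~\cite{HKO}, $M_t=171.9\GeV$ and $\alpha_s=0.1184$. The formulas above give $b(\Lambda)=0.017$, so flatness requires $\kappa(\Lambda)=0.185$. Running down with $\df\hat\kappa^{-1}/\df t=-4Z$ gives $\kappa(M_t)\simeq0.14$, in agreement with the two-loop numerical result of that paper.

\end{document}
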